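\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\ra}{\longrightarrow}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\haut}{\operatorname{haut}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{Ad}}
\newcommand{\hS}{h\Sigma_n}

\title{A short construction of the tower from gauge groups to string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkiewich constructed a tower of ring spectra under the suspension spectrum of a gauge group. Its first stage is the string topology spectrum, and its layers are Thom spectra over configuration spaces. We give a short proof of this theorem. A single pigeonhole argument produces the polynomial approximations of every contravariant homotopy functor on finite complexes over a base, and also identifies the layers. The ring structures follow formally.
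\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected smooth manifold with free loop space $LM$. The loop product of Chas and Sullivan \cite{CS} is induced by a ring structure on the Thom spectrum $LM^{-TM}$ \cite{CJ02}. Gruher and Salvatore \cite{GS} put a similar structure on $(\mc P^\ad)^{-TM}$, where $\mc P^\ad$ is the adjoint bundle of a principal bundle $\mc P$ over $M$. Cohen and Jones \cite{CJ13} then studied maps of ring spectra
\[ \Sigma^\infty_+\Omega_\id\haut M \ra LM^{-TM}, \qquad \Sigma^\infty_+\mc G(\mc P) \ra (\mc P^\ad)^{-TM}, \]
where $\haut M$ is the space of self-equivalences and $\mc G(\mc P)$ is the gauge group. They showed that each is a value of the linear approximation to a contravariant functor. Malkiewich \cite{Mal} found the approximations of all higher degrees and computed their layers. Our purpose is to give a simpler proof of his results.

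The first result is an existence theorem. The terms are defined in Section \ref{excisive}.

\begin{thm}\label{existence}
Fix a space $B$. Let $\mc C$ be the category of finite CW complexes over $B$, or of finite retractive CW complexes over $B$. Let $\mc D$ be based spaces, spectra, or any other $\infty$-category with small limits. Every homotopy functor $F:\mc C^\op\to\mc D$ has a universal $n$-excisive approximation $F\to P_nF$. This map is an equivalence on each object obtained from the initial object by adding at most $n$ discrete points.
\end{thm}

This contains \cite[Thm.~1.1]{Mal}. It also covers functors from retractive spaces to based spaces, a case omitted there when $B\neq *$.

For the main theorem, let $Q\to M$ be either the evaluation map $LM\to M$ or the bundle $\mc P^\ad\to M$. On finite retractive CW complexes over $M$, put
\[ F(X)=\Sigma^\infty\Map_M(X,Q\amalg M). \]
Write $C(M;n)$ for the manifold of unordered configurations of $n$ points in $M$. Write $\mc C(Q;n)$ for the space of unordered $n$-tuples in $Q$ with distinct images in $M$.

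\begin{thm}[{\cite[Thms.~1.2 and 1.3]{Mal}}]\label{main}
The functor $F$ maps to a tower of spectrum-valued homotopy functors
\[ F\ra\cdots\ra P_2F\ra P_1F\ra P_0F \]
with the following properties.
\begin{enumerate}
\item Each $F\to P_nF$ is the universal $n$-excisive approximation.
\item The first of these, $F\to P_1F$, is the Cohen--Jones map.
\item $F(M\amalg M)$ is $\Sigma^\infty_+\Omega_\id\haut M$ if $Q=LM$, and $\Sigma^\infty_+\mc G(\mc P)$ if $Q=\mc P^\ad$.
\item $P_1F(M\amalg M)\simeq Q^{-TM}$.
\item $P_0F$ is trivial.
\item At every $X$, the maps $F(X)\to P_nF(X)\to P_{n-1}F(X)$ are maps of associative ring spectra. They are unital when $X=Y\amalg M$, in particular when $X=M\amalg M$.
\item For $n\geq1$, the fiber $D_nF$ of $P_nF\to P_{n-1}F$ satisfies
\[ D_nF(M\amalg M)\simeq \mc C(Q;n)^{-TC(M;n)}. \]
\end{enumerate}
\end{thm}

Units are not mentioned in the original statement of (6). They cannot be required for general $X$, as we explain in Section \ref{products}.

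The proof in \cite{Mal} has two main parts. One constructs $P_nF$ in several ways according to the source and target, using a splitting theorem for homotopy limits over twisted arrow categories and, for retractive spaces, diagrams of co-cross effects. The other builds an explicit model of the tower from diagrams of smash powers, and verifies it with equivariant cell structures and lifting arguments.

We replace both parts by the observation that $n$ points cannot meet $n+1$ disjoint sets (Lemma \ref{pigeon}). Applied to products of homotopy fibers of $X\to B$, it shows that one Kan extension gives $P_nF$ in all cases. Since the target is arbitrary, we may take it to be ring spectra. Applied to $Y^n$ and its fat diagonal, the same lemma gives a pullback square relating $P_nF$ to $P_{n-1}F$. The layers can be read off from this square, so no model for the whole tower is needed.

Besides basic homotopy theory and $\infty$-category theory, we quote the compactification of configuration spaces and Poincar\'e duality. Both are stated in Section \ref{strings}. No result of \cite{Mal} is assumed. Its explicit model and its convergence theorem are not part of the statements above, and we do not reprove them.

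\begin{rmk}
Several of the ideas have earlier sources. Kan extension from finite sets is the analogue of the construction of Taylor approximations in manifold calculus, due to Weiss \cite{Wei} and Boavida de Brito--Weiss \cite{BW}; see Arakawa \cite{Ara} for general targets and Arone--Ching \cite{AC} for a covariant counterpart. For $B=*$ it appears in \cite[\S5]{Mal}, where it is credited to Arone. The introduction of \cite{Mal} also anticipates that \cite{BW} could be adapted to spaces. Lemma \ref{corep} is what lets us do this over any base.

The pigeonhole argument, and the comparison of a power with its fat diagonal, are adapted from Weiss's examples of polynomial functors on the open subsets of a manifold \cite{Wei}. The proof of Proposition \ref{detect} is a form of Malkiewich's layer cake argument. The shape of the layers goes back to Arone \cite{Aro}, whose calculation in the covariant variable has recently been simplified and extended by Aumonier \cite{Aum}.
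\end{rmk}

Section \ref{excisive} contains the two geometric arguments and a recognition principle for $P_nF$. Section \ref{tower} describes the tower of a space of sections, and Section \ref{strings} deduces Theorem \ref{main}. Theorem \ref{existence} is proved in Section \ref{construction}, using only Proposition \ref{detect} and Lemma \ref{pigeon}.

\section{Excisive functors}\label{excisive}

All spaces are compactly generated and weak Hausdorff.

\begin{df}
Let $\mc S_{B,\fin}$ be the category of finite CW complexes with a map to $B$. Let $\mc R_{B,\fin}$ be the category of spaces $X$ retracting to $B$ such that $(X,B)$ is a finite relative CW complex. Morphisms are all continuous maps that respect the structure maps. We write $\mc C$ for either of these essentially small categories. Its full subcategory $\mc C_n$ consists of the sets $U$ over $B$ with at most $n$ points, or in the retractive case of the spaces $U\amalg B$.
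\end{df}

A \emph{homotopy functor} $\mc C^\op\to\mc D$ is one that takes weak homotopy equivalences to equivalences. We regard $\mc D$ as an $\infty$-category, so limits in $\mc D$ are homotopy limits. This agrees with the setting of \cite{Mal}. Indeed, for a model category with small limits and colimits, inverting the objectwise equivalences between strict diagrams gives the $\infty$-category of diagrams \cite[Thm.~7.9.8]{Cis}. Thus our functors and towers can be made strict, and our universal properties hold in the homotopy category of strict functors.

We use Goodwillie's terminology for cubes \cite{Goo}. A cube of spaces $\{X_T\}_{T\subseteq S}$ is \emph{co-Cartesian} if $\hocolim_{T\neq S}X_T\to X_S$ is a weak equivalence, and Cartesian cubes are defined dually. It is \emph{strongly co-Cartesian} if each $X_T$ is the homotopy pushout of the $X_{\{s\}}$, $s\in T$, along $X_\emptyset$.

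\begin{df}
A homotopy functor is \emph{$n$-excisive} if it takes every strongly co-Cartesian cube with $|S|>n$ to a Cartesian cube. A map $F\to P_nF$ to an $n$-excisive functor is the \emph{universal $n$-excisive approximation} if $\Nat(P_nF,G)\to\Nat(F,G)$ is an equivalence of spaces for all $n$-excisive $G$.
\end{df}

Limits of $n$-excisive functors are $n$-excisive, and so are $(n-1)$-excisive functors. The approximations therefore form a tower as soon as they exist.

\begin{prop}\label{detect}
A map $\eta$ of $n$-excisive functors that is an equivalence on $\mc C_n$ is an equivalence on all of $\mc C$.
\end{prop}

\begin{proof}
We induct on the (relative) dimension $d$ of $X\notin\mc C_n$, and then on the number of $d$-cells. Suppose that $e_0,\dots,e_n$ are distinct open $d$-cells. The subcomplexes
\[ X_T=X\setminus\bigcup_{s\notin T}e_s,\qquad T\subseteq S=\{0,\dots,n\}, \]
form a strongly co-Cartesian cube. So $\eta$ is an equivalence at $X$ if it is one at every $X_T$ with $T\neq S$. If $d=0$, choose any $n+1$ of the $0$-cells. Each such $X_T$ then has fewer cells than $X$, as required.

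If $d>0$, choose one $d$-cell and parametrize it by $I^{d-1}\times[0,n+1]$, with the product cell structure. Deform its attaching map to a cellular map. The new complex has a homotopy equivalence to $X$ fixing the other cells. This makes it an object of $\mc C$ weakly equivalent to $X$, so we may assume the attaching map was cellular already. Now subdivide the cell into the $n+1$ slabs $e_s=(0,1)^{d-1}\times(s,s+1)$ and the walls between them. When $T\neq S$, some slab is missing from $X_T$. Working outward from it, we collapse each remaining slab through a free wall. Hence $X_T$ deformation retracts to a subcomplex with fewer $d$-cells than the original $X$, and the inductive hypothesis applies.
\end{proof}

The next lemma supplies all of our excisive functors.

\begin{df}\label{phi}
For $b\in B^i$, let $\Pi_b$ be the contractible space of paths in $B^i$ that start at $b$. It maps to $B^i$ by the other endpoint. For a space $X$ over $B$, let
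\[ \Phi_b(X)=X^i\times_{B^i}\Pi_b \]
be the homotopy fiber of $X^i\to B^i$. Let $\Delta_n(X)\subseteq X^n$ be the \emph{fat diagonal}, consisting of the tuples with a repeated entry.
\end{df}

\begin{lem}\label{pigeon}
Let $\{X_T\}_{T\subseteq S}$ be a strongly co-Cartesian cube in $\mc C$. Then $\{\Phi(X_T)\}$ is co-Cartesian in each of the following cases:
\begin{enumerate}
\item[(a)] $\Phi=\Phi_b$ with $b\in B^i$, and $|S|>i$;
\item[(b)] $\Phi(X)=X^n$, and $|S|>n$;
\item[(c)] $\Phi=\Delta_n$ with $n\geq1$, $\mc C=\mc S_{B,\fin}$, and $|S|>n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z'_T$ be the union, along $X_\emptyset$, of the mapping cylinders of $X_\emptyset\to X_{\{s\}}$ for $s\in T$. The projection $Z'_T\to X_T$ is a weak equivalence by hypothesis. The far ends $X_{\{s\}}$ of the cylinders are disjoint closed subsets of $Z=Z'_S$, and the open subset
\[ Z_T=Z\setminus\bigcup_{s\notin T}X_{\{s\}} \]
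deformation retracts to $Z'_T$. We obtain weak equivalences $X_T\leftarrow Z'_T\to Z_T$ of cubes over $B$.

In cases (a) and (b), $\Phi$ preserves weak equivalences. In case (c) all the spaces have the homotopy type of CW complexes, so these maps are homotopy equivalences. The functor $\Delta_n$ preserves those, since a homotopy can be applied to each coordinate. It therefore suffices to treat the cube $\{\Phi(Z_T)\}$.

A point of $\Phi(Z)$ involves fewer than $|S|$ distinct points of $Z$, and these must miss one of the disjoint sets $X_{\{s\}}$. So the open sets $\Phi(Z_{S\setminus\{s\}})$ cover $\Phi(Z)$. Their intersections are the $\Phi(Z_T)$ with $T\neq S$. A space is weakly equivalent to the homotopy colimit of the intersections in a finite open cover (see \cite{DI}), and this is the assertion.
\end{proof}

We postpone the proof of Theorem \ref{existence} to Section \ref{construction}. Together with Proposition \ref{detect}, it gives the recognition principle of \cite[\S2]{Mal}.

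\begin{cor}\label{recognize}
If $P$ is $n$-excisive and $F\to P$ is an equivalence on $\mc C_n$, then $F\to P$ is the universal $n$-excisive approximation. Consequently, the tower of approximations is preserved by
\begin{enumerate}
\item[(i)] composition with a limit-preserving functor $\mc D\to\mc D'$;
\item[(ii)] restriction along the functor $\mc S_{B,\fin}\to\mc R_{B,\fin}$, $Y\mapsto Y\amalg B$.
\end{enumerate}
\end{cor}

\begin{proof}
The induced map $P_nF\to P$ is an equivalence on $\mc C_n$, hence everywhere. Both operations preserve $n$-excisive functors and maps that are equivalences on $\mc C_n$.
\end{proof}

\section{The tower of a space of sections}\label{tower}

Let $Q\to B$ be a fibration, and define functors on $\mc R_{B,\fin}$ and $\mc S_{B,\fin}$ by
\[ F(X)=\Sigma^\infty\Map_B(X,Q\amalg B),\qquad \hat F(Y)=F(Y\amalg B). \]
Here maps are taken over and under $B$, and the basepoint is the map into the summand $B$, which is an isolated point. These are homotopy functors because $X$ is cofibrant and $Q\amalg B$ is fibrant. By Corollary \ref{recognize}(ii), $P_n\hat F(Y)\simeq P_nF(Y\amalg B)$ as towers.

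For a fibration $R\to Z$ and a map $A\to Z$, write
\[ \Gamma(A;R)=\holim_{a\in A}\Sigma^\infty_+R_a \]
for the derived spectrum of sections along $A$ of the fiberwise suspension spectrum of $R\amalg Z$. As a functor of $A$, it preserves weak equivalences and takes homotopy colimits to homotopy limits. Let $\Gamma(A,A_0;R)$ be the fiber of $\Gamma(A;R)\to\Gamma(A_0;R)$. Viewing a section as a stable section gives a natural map
\begin{equation}\label{stabilize}
\Sigma^\infty\{\text{sections of $R\amalg Z$ along $A$ that vanish on $A_0$}\}\ra\Gamma(A,A_0;R).
\end{equation}
If $A$ is the disjoint union of $A_0$ and a point $a$, this is the identity of $\Sigma^\infty_+R_a$. The \emph{Cohen--Jones map} is the instance
\[ F(X)\ra\Gamma(X,B;Q) \]
of \eqref{stabilize}. Its target is denoted $\Map_B(X,\Sigma^\infty_B(Q\amalg B))$ in \cite{Mal}.

\begin{prop}\label{linear}
$P_0F$ is trivial, and $F\to P_1F$ is the Cohen--Jones map.
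\end{prop}

\begin{proof}
The functors $*$ and $\Gamma(-,B;Q)$ are $0$-excisive and $1$-excisive, respectively. Both agree with $F$ at $X=B$, and the second also agrees with $F$ at each $X=\{b\}\amalg B$. Apply Corollary \ref{recognize}.
\end{proof}

\subsection{The layers}

Fix $n\geq1$. For a $\Sigma_n$-space $A$, write $A_{\hS}=E\Sigma_n\times_{\Sigma_n}A$. Using the fibration $Q^n_{\hS}\to B^n_{\hS}$, define functors on $\mc S_{B,\fin}$ by
\[ H(Y)=\Gamma\bigl(Y^n_{\hS};Q^n_{\hS}\bigr),\qquad K(Y)=\Gamma\bigl(\Delta_n(Y)_{\hS};Q^n_{\hS}\bigr). \]
They are homotopy functors, because weak equivalences of CW complexes are homotopy equivalences. Homotopy orbits preserve co-Cartesian cubes, so by Lemma \ref{pigeon}, $H$ is $n$-excisive and $K$ is $(n-1)$-excisive.

A section $f$ of $Q\amalg B$ along $Y$ determines an equivariant section of $Q^n\amalg B^n$ along $Y^n$. Its value at $(y_1,\dots,y_n)$ is $(f(y_1),\dots,f(y_n))$ if all the $f(y_k)$ lie in $Q$, and is the basepoint otherwise. Passing to homotopy orbits and applying \eqref{stabilize} gives a natural map $\hat F\to H$. The universal properties of $P_n$ and $P_{n-1}$ then produce a commuting square
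\begin{equation}\label{square}
\vcenter{\xymatrix{ P_n\hat F\ar[r]\ar[d] & H\ar[d]\\ P_{n-1}\hat F\ar[r] & K. }}
\end{equation}

\begin{thm}\label{layers}
The square \eqref{square} is Cartesian. Hence, for $Y\in\mc S_{B,\fin}$,
\[ D_nF(Y\amalg B)\simeq\Gamma\bigl(Y^n_{\hS},\Delta_n(Y)_{\hS};Q^n_{\hS}\bigr). \]
\end{thm}

\begin{proof}
The two vertical fibers are $n$-excisive. By Proposition \ref{detect} it is enough to compare them on a set $U$ over $B$ with $|U|\leq n$. If $|U|<n$, both functors on the left agree with $\hat F$ at $U$, and $\Delta_n(U)=U^n$. So both fibers vanish.

Suppose $|U|=n$. For $V\subseteq U$, let $Q_V=\prod_{v\in V}Q_v$ be the product of the corresponding fibers of $Q$. Sorting sections by the set on which they do not vanish gives
\[ \hat F(T)=\bigvee_{\emptyset\neq V\subseteq T}\Sigma^\infty_+Q_V,\qquad T\subseteq U. \]
Let $\pi_V:\hat F(T)\to\hat F(V)\to\Sigma^\infty_+Q_V$ be restriction followed by projection to the top summand. It is the identity on the summand indexed by $V$, and is trivial on each summand whose index does not contain $V$. The map
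\begin{equation}\label{split}
(\pi_V):\hat F(T)\ra\prod_{\emptyset\neq V\subseteq T}\Sigma^\infty_+Q_V
\end{equation}
is thus unitriangular, and so is an equivalence. It carries restriction in $T$ to projection onto a subset of the factors.

The subsets of $U$ form a strongly co-Cartesian $n$-cube, so
\[ P_{n-1}\hat F(U)\simeq\holim_{T\subsetneq U}P_{n-1}\hat F(T)\simeq\holim_{T\subsetneq U}\hat F(T). \]
As $P_n\hat F(U)\simeq\hat F(U)$, the left vertical fiber is the total fiber of the cube $\{\hat F(T)\}$. By \eqref{split}, this is a product of cubes, one for each $V$. The cube for $V\neq U$ is constant in the direction of any $u\notin V$, so its total fiber vanishes. The cube for $V=U$ is trivial except at $T=U$. Therefore $\pi_U$ maps the left vertical fiber by an equivalence to $\Sigma^\infty_+Q_U$.

On the other side, $U^n$ is the disjoint union of $\Delta_n(U)$ and one free orbit. Hence $H(U)\simeq K(U)\times\Sigma^\infty_+Q_U$, and the right vertical fiber is the second factor. The corresponding component of $\hat F(U)\to H(U)$ is $\pi_U$ by construction. So the map of fibers is an equivalence.
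\end{proof}

\subsection{Products}\label{products}

By a ring spectrum we mean an associative ($A_\infty$) algebra in spectra.

\begin{prop}\label{rings}
If $Q\to B$ is a fiberwise monoid, then the tower under $F$ lifts to a tower of functors to non-unital ring spectra. The tower under $\hat F$ lifts further to unital ring spectra.
\end{prop}

\begin{proof}
Extend the product to $Q\amalg B$ by letting $B$ act as zero. Pointwise multiplication makes $\Map_B(X,Q\amalg B)$ a semigroup whose basepoint is a zero, naturally in $X$. So $F$ takes values in non-unital ring spectra. For $X=Y\amalg B$, the unit section of $Q$ gives a unit that is natural in $Y$, so $\hat F$ takes values in unital ring spectra.

Both kinds of ring spectra form $\infty$-categories with small limits, and these limits are computed on underlying spectra \cite[\S3.2.2]{HA}. Apply Theorem \ref{existence} with these targets. By Corollary \ref{recognize}, forgetting the unit or the product recovers the previous towers.
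\end{proof}

\begin{rmk}
Let $B=M$, and form $X=M\vee S^1$ with the circle lying over a point $m$. Then $F(X)=*$ because $X$ is connected, while $P_1F(X)\simeq\Sigma^{-1}\Sigma^\infty_+Q_m$ is nonzero. There is no unital map from the zero ring to a nonzero ring. So part (6) of Theorem \ref{main} must be read without units for general $X$.
\end{rmk}

\section{Gauge groups and string topology}\label{strings}

We now take $B=M$ and $X=M\amalg M$, using a triangulation of $M$. We need two standard facts about manifolds.

\begin{itemize}
\item \emph{Compactification} \cite{AS,Sin}. The manifold $M^n\setminus\Delta_n(M)$ is the interior of a compact smooth manifold with corners $N$. The action of $\Sigma_n$ extends to a free smooth action on $N$. The inclusion into $M^n$ extends to an equivariant map $N\to M^n$ that takes $\partial N$ into $\Delta_n(M)$.
\item \emph{Poincar\'e duality} \cite[Chs.~18--20]{MS}. If $W$ is a compact smooth manifold with boundary and $R\to W$ is a fibration, then $\Gamma(W,\partial W;R)\simeq R^{-TW}$. Corners are allowed, since they can be rounded.
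\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{existence}, and parts (2) and (5) are Proposition \ref{linear}. Part (4) follows by duality:
\[ P_1F(M\amalg M)\simeq\Gamma(M;Q)\simeq Q^{-TM}. \]

For (3), since $M$ is connected, a section of $Q\amalg M$ is either the basepoint or a section of $Q$. The sections of $\mc P^\ad$ form the gauge group. The sections of $LM$ are the loops in $\Map(M,M)$ based at the identity, and these lie in $\haut M$.

For (6), apply Proposition \ref{rings}. The bundle $\mc P^\ad$ is a fiberwise group. The fibration $LM$ is fiberwise equivalent to the fiberwise monoid of Moore loops, and this induces an equivalence of towers.

It remains to prove (7). The map $\Delta_n(M)\cup_{\partial N}N\to M^n$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. Since $\partial N$ has a collar, the square of $\Sigma_n$-spaces
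\[ \xymatrix{ \partial N\ar[r]\ar[d] & N\ar[d]\\ \Delta_n(M)\ar[r] & M^n } \]
is a homotopy pushout of underlying spaces. It therefore gives a homotopy pushout on homotopy orbits. Put
\[ W=N/\Sigma_n,\qquad R=(N\times_{M^n}Q^n)/\Sigma_n. \]
The action on $N$ is free, so $(N_{\hS},\partial N_{\hS})\to(W,\partial W)$ is a weak equivalence of pairs. The fibrations $R\to W$ and $Q^n_{\hS}\to M^n_{\hS}$ have the same pullback to $N_{\hS}$. Theorem \ref{layers} and duality now give
\[ D_nF(M\amalg M)\simeq\Gamma\bigl(N_{\hS},\partial N_{\hS};Q^n_{\hS}\bigr)\simeq\Gamma(W,\partial W;R)\simeq R^{-TW}. \]
The interior of $W$ is $C(M;n)$, and the part of $R$ above it is $\mc C(Q;n)$. The inclusion of the interior is a homotopy equivalence, so $R^{-TW}\simeq\mc C(Q;n)^{-TC(M;n)}$.
\end{proof}

\section{Construction of $P_nF$}\label{construction}

Let $\mc L$ be the $\infty$-category obtained from $\mc C$ by inverting the weak equivalences. By its universal property, functors out of $\mc L$ form the full subcategory of homotopy functors among all functors out of $\mc C$. This holds in either variance. We need to know only the maps in $\mc L$ out of a finite set.

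\begin{lem}\label{corep}
Let $U\in\mc C_n$ be given by $i$ points lying over $b\in B^i$. Then $\Map_{\mc L}(U,X)\simeq\Phi_b(X)$, naturally in $X$.
\end{lem}

\begin{proof}
Let $J$ be the category of singular simplices $\sigma:\Delta^p\to\Pi_b$, with all simplicial operators as morphisms. Recall that the nerve of the category of singular simplices of a space is naturally weakly equivalent to that space. In particular, $J$ has contractible nerve.

The composite $\Delta^p\to\Pi_b\to B^i$ makes $\{1,\dots,i\}\times\Delta^p$ a space over $B$. Call it $U_\sigma$, after adding a disjoint copy of $B$ in the retractive case. Then $\sigma\mapsto U_\sigma$ is a diagram of weak equivalences in $\mc C$, and its value at the constant path is $U$.

A morphism $U_\sigma\to X$ in $\mc C$ is exactly a lift of $\sigma$ to $\Phi_b(X)$. So the category of elements of the set-valued functor $\sigma\mapsto\mc C(U_\sigma,X)$ is the category of singular simplices of $\Phi_b(X)$. This gives a natural equivalence
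\[ \hocolim_{\sigma\in J^\op}\mc C(U_\sigma,X)\simeq\Phi_b(X). \]
Let $G$ be a covariant homotopy functor from $\mc C$ to spaces. By the Yoneda lemma in $\mc C$,
\[ \Nat(\Phi_b,G)\simeq\holim_{\sigma\in J}G(U_\sigma)\simeq G(U), \]
naturally in $G$. The second equivalence holds because the limit is of a diagram of equivalences over a category with contractible nerve. Now $\Phi_b$ is itself a homotopy functor, and by the Yoneda lemma in $\mc L$ the functor $\Map_{\mc L}(U,-)$ has this same universal property. The two are therefore equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $j:\mc L_n\to\mc L$ be the inclusion of the full subcategory on the objects of $\mc C_n$. We use the standard description of right Kan extension \cite[\S4.3.2 and Thm.~5.1.5.6]{HTT}. Restriction $j^*$ of contravariant $\mc D$-valued functors has a fully faithful right adjoint $j_*$, given by
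\[ j_*G(X)=\holim_{U\to X,\ U\in\mc L_n}G(U)=\widetilde G(h_X). \]
Here $h_X$ is the presheaf of spaces $U\mapsto\Map_{\mc L}(U,X)$ on $\mc L_n$, and $\widetilde G$ is the extension of $G$ to presheaves that takes colimits to limits. Define
\[ P_nF=j_*j^*F. \]
Since $j_*$ is fully faithful, the unit $F\to P_nF$ is an equivalence on $\mc C_n$, and it is the universal map from $F$ to a functor in the essential image of $j_*$. It remains to see that this image consists of the $n$-excisive functors.

Let $\{X_T\}_{T\subseteq S}$ be strongly co-Cartesian with $|S|>n$. By Lemmas \ref{corep} and \ref{pigeon}(a), the cube $\{h_{X_T}(U)\}$ is co-Cartesian for every $U\in\mc L_n$. Colimits of presheaves are formed objectwise, so $\{h_{X_T}\}$ is co-Cartesian and $\widetilde G$ takes it to a Cartesian cube. Thus every $j_*G$ is $n$-excisive. Conversely, if $F$ is $n$-excisive, then $F\to j_*j^*F$ is an equivalence by Proposition \ref{detect}.
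\end{proof}

\begin{thebibliography}{CJ13}

\bibitem[Ara]{Ara} K. Arakawa, \emph{A context for manifold calculus}, arXiv:2403.03321.

\bibitem[Aro]{Aro} G. Arone, \emph{A generalization of Snaith-type filtration}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1123--1150.

\bibitem[AC]{AC} G. Arone and M. Ching, \emph{Cross-effects and the classification of Taylor towers}, Geom. Topol. \textbf{20} (2016), 1445--1537.

\bibitem[Aum]{Aum} A. Aumonier, \emph{The moduli space of maps from hypersurfaces and its Goodwillie tower}, arXiv:2610.28809.

\bibitem[AS]{AS} S. Axelrod and I. M. Singer, \emph{Chern--Simons perturbation theory II}, J. Differential Geom. \textbf{39} (1994), 173--213.

\bibitem[BW]{BW} P. Boavida de Brito and M. Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. \textbf{15} (2013), 361--383.

\bibitem[CS]{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

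\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[CJ02]{CJ02} R. L. Cohen and J. D. S. Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. \textbf{324} (2002), 773--798.

\bibitem[CJ13]{CJ13} R. L. Cohen and J. D. S. Jones, \emph{Gauge theory and string topology}, arXiv:1304.0613.

\bibitem[DI]{DI} D. Dugger and D. C. Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. \textbf{246} (2004), 667--689.

\bibitem[Goo]{Goo} T. G. Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory \textbf{5} (1991/92), 295--332.

\bibitem[GS]{GS} K. Gruher and P. Salvatore, \emph{Generalized string topology operations}, Proc. London Math. Soc. \textbf{96} (2008), 78--106.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.

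\bibitem[Mal]{Mal} C. Malkiewich, \emph{A tower connecting gauge groups to string topology}, J. Topol. \textbf{8} (2015), 529--570. Numbering follows arXiv:1209.1778.

\bibitem[MS]{MS} J. P. May and J. Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem[Sin]{Sin} D. P. Sinha, \emph{Manifold-theoretic compactifications of configuration spaces}, Selecta Math. \textbf{10} (2004), 391--428.

\bibitem[Wei]{Wei} M. Weiss, \emph{Embeddings from the point of view of immersion theory: Part I}, Geom. Topol. \textbf{3} (1999), 67--101.

\end{thebibliography}

\end{document}
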